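\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\re}{Re}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Qbar}{{\overline\Q}}
\newcommand{\hh}{\widehat h}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\ol}{\overline}

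\begin{document}

\title[Independence of dynamically special points]{Independence of postcritically finite parameters and preperiodic points in semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dynamical analogue of the theorems of Pila and Tsimerman on relations among CM points. It applies to postcritically finite maps and to preperiodic points, in any dimension and for any semiabelian variety. In particular, for each $n$ only finitely many $n$-tuples of distinct postcritically finite parameters of $z^2+c$ are minimally multiplicatively dependent.
\end{abstract}

\maketitle

\section{Introduction}

In 2017, Pila and Tsimerman \cite{PT1} published the following finiteness theorem.

\begin{thm}\label{PT}
For each $n\ge1$, only finitely many $n$-tuples of distinct nonzero singular moduli are multiplicatively dependent while having no proper dependent subtuple.
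\end{thm}

They later obtained a counterpart for images of CM points in elliptic curves \cite{PT2}, following work of Buium and Poonen \cite{BP}. These results are instances of the Zilber--Pink conjecture for the product of a Shimura variety and a semiabelian variety. In arithmetic dynamics, CM points correspond to \emph{postcritically finite} (PCF) maps, whose critical points all have finite orbits, and torsion points correspond to preperiodic points \cite{Sil,BD}.

To state the resulting problem, we fix some notation. Unless we say otherwise, varieties, maps and points are defined over $\Qbar\subset\C$, and subvarieties are locally closed. A rational map of degree $d\ge2$ is \emph{exceptional} if it is a Latt\`es map or is conjugate to $z^{\pm d}$ or to plus or minus a Chebyshev polynomial. Throughout, $X$ is a finite product of factors of the following two kinds:
\begin{itemize}
\item the moduli space $M_d$ of rational maps of some degree $d\ge2$, with the flexible Latt\`es maps removed, equipped with the critical height $[f]\mapsto\sum_{c\in\mathrm{Crit}(f)}\hh_f(c)$;
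\item the line $\bP^1$, equipped with the canonical height $\hh_f$ of some non-exceptional rational map $f$ (see \cite{CS}).
\end{itemize}
Let $\hh$ be the sum of the heights of the factors. A point $x\in X$ is \emph{special} if $\hh(x)=0$, that is, if each coordinate is a PCF map or a preperiodic point. For a semiabelian variety $G$, let $G^{[k]}$ be the union of the algebraic subgroups of codimension at least $k$, and let $\langle y\rangle$ be the smallest algebraic subgroup containing a point $y$.

\begin{question}\label{quest}
Let $V\subset X\times G$ be a subvariety with finite fibres over $X$. As $(x,y)$ runs through the points of $V$ with $x$ special, do only finitely many groups $\langle y\rangle$ occur?
\end{question}

This is our transcription of the problem solved in \cite{PT1,PT2}. For $G=\Gm^n$, knowing $\langle y\rangle$ amounts to knowing all multiplicative relations among the coordinates of $y$. We answer the question affirmatively, and we allow points of small height.

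\begin{thm}\label{main}
Let $G$ be a semiabelian variety and let $V\subset X\times G$ be a subvariety.
\begin{enumerate}
\item[(a)] Suppose that $V$ is irreducible, is generically finite over its image in $X$, and does not lie in $X\times H$ for any proper algebraic subgroup $H$. Then for some $\epsilon>0$ the set
$$\{(x,y)\in V\;\mid\;\hh(x)\le\epsilon,\ y\in G^{[1]}\}$$
is not Zariski dense in $V$.
\item[(b)] Suppose that $V$ has finite fibres over $X$. Then for some $\epsilon>0$ the groups $\langle y\rangle$ with $(x,y)\in V$ and $\hh(x)\le\epsilon$ are finite in number.
\end{enumerate}
\end{thm}

For example, multiplicatively independent functions in $\Qbar(z)$ take multiplicatively independent values at all but finitely many preperiodic points of a non-exceptional map. We also get the exact analogue of Theorem~\ref{PT}; it is the case $G_1=\Gm$, $\xi(y)=y$ of the next statement. A \emph{PCF parameter} is a number $c$ for which $z^2+c$ is PCF.

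\begin{cor}\label{quad}
Let $G_1$ be $\Gm$ or an elliptic curve, and let $\xi:G_1\to\bP^1$ be a nonconstant morphism. For each $n\ge1$, there are only finitely many $(y_1,\dots,y_n)\in G_1^n$ such that the $\xi(y_i)$ are distinct PCF parameters, the $y_i$ are linearly dependent over $\End(G_1)$, and no proper subtuple is dependent.
\end{cor}

Theorem~\ref{main} comes from a statement of Zilber--Pink type in which $V$ may have fibres of any dimension. The height norm $\|y\|$ is defined in Section~\ref{pre}.

\begin{thm}\label{ZP}
Let $G$ be the product of a torus and an abelian variety. Let $V\subset X\times G$ be an irreducible subvariety that does not lie in $X\times H$ for any proper algebraic subgroup $H$, and let $e$ be the generic fibre dimension of $V$ over its image in $X$.
\begin{enumerate}
\item[(a)] For every $C$ there is an $\epsilon>0$ such that
$$\{(x,y)\in V\;\mid\;\hh(x)\le\epsilon,\ y\in G^{[e+1]},\ \|y\|\le C\}$$
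is not Zariski dense in $V$.
\item[(b)] The condition $\|y\|\le C$ may be omitted if, for every connected algebraic subgroup $H$, the image of $V$ in $X\times(G/H)$ has generic fibre dimension $\min(e,\dim G/H)$.
\end{enumerate}
\end{thm}

The special points that satisfy one \emph{fixed} algebraic relation are described by Ghioca--Nguyen--Ye \cite{GNY} and Mavraki--Schmidt--Wilms \cite{MSW} for powers of $\bP^1$, and by Ji--Xie \cite{JX} for $M_d$. The first two papers contain Theorem~\ref{main}(a) when $X$ is a power of $\bP^1$ and $\dim G=1$, since $G^{[1]}$ is then the torsion subgroup. DeMarco and Mavraki \cite{DM2} give uniform versions for relations of bounded degree. In Question~\ref{quest} the relations have unbounded degree. The dynamical Pink--Zilber theorem of Ghioca and Nguyen \cite{GN} does allow unbounded degrees, but it involves no group factor. When $V$ lies over a single point of $X$, Theorem~\ref{ZP} is known for tori \cite{BMZ,Hab} and for abelian varieties \cite{HP}, and in the abelian case the height bound has now been removed \cite{OAI}.

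Our proof replaces a sequence of subgroups by a limiting real endomorphism, as in \cite{Hab,OAI}. It then applies equidistribution to the corresponding real line bundle, as DeMarco and Mavraki did for elliptic surfaces \cite{DM1}. This produces several descriptions of one limit measure. The idea of comparing them goes back to Ullmo \cite{Ull} and Zhang \cite{Zh}, and in dynamics to Baker and Hsia \cite{BH}. Here the comparison forces one of the rational maps to be exceptional, or reduces the problem to a quotient of $G$.

\section{Preliminaries}\label{pre}

\noindent{\bf Currents.} Call a $(1,1)$-current on a complex manifold \emph{good} if it is closed and positive and has continuous local potentials. We use the following standard facts \cite{BT,Dem}.
\begin{enumerate}
\item[(C1)] Products of good currents are defined and commutative, and they are continuous under locally uniform convergence of potentials. For a fixed product $R$, the map $\Theta\mapsto\Theta\wedge R$ is weakly continuous on closed positive currents.
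\item[(C2)] On a connected manifold, a product $\sigma$ of top degree gives no mass to proper analytic subsets. So if $\sigma\ne0$, a holomorphic function vanishing on $\supp\sigma$ is zero. Similarly, if $Y$ is a hypersurface and $R$ is a product of $\dim Y$ good currents, then $[Y]\wedge R$ gives no mass to the singular locus of $Y$.
\item[(C3)] If $\pi$ is a submersion and $\mu$ is a product of top degree on its base, then $\pi^*\mu\wedge R=\int[\pi^{-1}(b)]\wedge R\,d\mu(b)$ for every product $R$ of good currents.
\end{enumerate}

\medskip
\noindent{\bf Marked families.} A \emph{marked family} $(f,a)$ on a complex manifold $\Omega$ is a holomorphic family $(f_b)_{b\in\Omega}$ of rational maps of degree $d\ge2$, together with a holomorphic map $a:\Omega\to\bP^1$. Pull back the Fubini--Study form by $(b,z)\mapsto f_b^n(z)$ and divide by $d^n$. These forms converge, with locally uniform convergence of potentials, to a good current $\widehat T_f$ on $\Omega\times\bP^1$. Its restriction to $\{b\}\times\bP^1$ is the measure of maximal entropy of $f_b$.

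The \emph{bifurcation current} $T_{f,a}$ is the pullback of $\widehat T_f$ by $b\mapsto(b,a(b))$. It is unchanged when $f$ is replaced by an iterate, and
\begin{equation}\label{square}
T_{f,f(a)}=d\,T_{f,a},\qquad T_{f,a}\wedge T_{f,a}=0.
\end{equation}
The second identity follows from (C1), since the approximating forms are pulled back from a curve.

\begin{lemma}\label{base}
Let $B_0\subset X$ be an irreducible subvariety of dimension $r$. There are a smooth irreducible variety $B$, a dominant quasi-finite map $B\to B_0$, and algebraic marked families $(f_1,a_1),\dots,(f_r,a_r)$ on $B$, with currents $T_1,\dots,T_r$, such that:
\begin{enumerate}
\item[(i)] no map $f_{i,b}$ with $b\in B(\C)$ is exceptional;
\item[(ii)] the measure $\mu=T_1\wedge\dots\wedge T_r$ is nonzero;
\item[(iii)] $h_B(b):=\sum_i\hh_{f_{i,b}}(a_i(b))\le\hh(x)$ whenever $b$ lies over $x$.
\end{enumerate}
For $r=0$ we take $\mu$ to be the unit mass on the point $B$.
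\end{lemma}

\begin{proof}
Discard the factors of $X$ on which $B_0$ is constant. Choose $B$ so that its map to each factor $M_d$ comes from a family with all critical points marked. To each factor $\bP^1$ attach the constant family, marked by the coordinate. Apart from the flexible Latt\`es maps, $M_d$ has only finitely many exceptional points \cite{Mil}, so (i) holds after shrinking $B$.

The sum of the currents attached to the $j$-th factor is pulled back from a current $\Theta_j$ on that factor. This is a measure of maximal entropy or the bifurcation current of $M_d$ \cite{DeM}. On each irreducible complex subvariety $Z$ of the factor we have $\Theta_j^{\dim Z}\ne0$. For $\bP^1$ this is clear, and for $M_d$ without the flexible Latt\`es maps it is \cite[Lemma 6.8]{GOV}.

It follows that $(\sum_j\Theta_j)^{\dim Z}\ne0$ on every irreducible complex subvariety $Z$ of $X$. Indeed, by (C2) we may shrink $Z$ so that it is smooth over its smooth image in the first factor; then we use (C3) and induction on the number of factors. Take $Z=B_0$ and expand. By \eqref{square}, some $r$ distinct marked families have nonzero product, and these satisfy (iii).
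\end{proof}

\noindent{\bf Heights.} Let $U$ be a smooth irreducible quasiprojective variety of dimension $N\ge1$. A sequence in a variety is \emph{generic} if each proper closed subvariety contains only finitely many of its terms. We use the adelic line bundles of Yuan and Zhang \cite{YZ}, over a number field $K$ large enough to define all the data.

A nef adelic line bundle $\ol L$ on $U$ has a height $h_{\ol L}\ge0$ and a good curvature current $c_1(\ol L)$ on $U(\C)$. Both are additive and compatible with pullback. An algebraic marked family gives a nef bundle with height $\hh_{f_b}(a(b))$ and curvature $T_{f,a}$ \cite[\S6.1]{YZ}. We need three results about nef bundles.
\begin{enumerate}
\item[(H1)] The mass of $c_1(\ol L_1)\wedge\dots\wedge c_1(\ol L_N)$ is the intersection number of the geometric parts of the $\ol L_i$ \cite{Guo}. In particular it does not depend on the archimedean metrics.
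\item[(H2)] If $c_1(\ol L)^N\ne0$, then for every adelic line bundle $\ol M$ there are $\delta>0$ and $C$ such that $h_{\ol L}\ge\delta h_{\ol M}-C$ on a dense open subset \cite[\S5.3]{YZ}.
\item[(H3)] If $c_1(\ol L)^N\ne0$ and $h_{\ol L}(P_k)\to0$ along a generic sequence, then the Galois orbits of the $P_k$ over $K$ equidistribute to the probability measure proportional to $c_1(\ol L)^N$ \cite[Theorems 5.3.3 and 5.4.3]{YZ}.
\end{enumerate}

\begin{lemma}\label{proportional}
Let $\ol L_1,\dots,\ol L_s$ be nef, and suppose that all their heights tend to $0$ along a generic sequence $(P_k)$. Let $\sigma$ be a nonzero product of $N$ of the currents $c_1(\ol L_i)$, repetitions being allowed. Then the Galois orbits of the $P_k$ equidistribute to a positive multiple of $\sigma$, and every other such product is a constant multiple of $\sigma$.
\end{lemma}

\begin{proof}
For positive integers $t_i$, the measure $(\sum t_ic_1(\ol L_i))^N$ is nonzero. By (H3) it is a multiple of the limit $\nu$ of the Galois orbits. It is also a polynomial in the $t_i$. The coefficients of this polynomial are linear combinations of its values, so they are multiples of $\nu$.
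\end{proof}

\noindent{\bf Real endomorphisms.} Let $G=\Gm^n\times A$, where $A$ is an abelian variety, and let $\fg=\Lie G(\C)$. Every connected algebraic subgroup of $G$ is the product of a subtorus and an abelian subvariety. There are thus countably many, and the quotients by them are again of the same form as $G$.

Fix a symmetric ample line bundle on $A$, with N\'eron--Tate height $\hh_A$ and invariant curvature form $\omega_A$. For $y=(y_1,\dots,y_n,y')$ put
$$\|y\|=h(y_1)+\dots+h(y_n)+\hh_A(y')^{1/2},$$
where $h$ is the Weil height. By the theorems of Dirichlet and N\'eron--Tate, this extends to a norm on $G(\Qbar)\otimes\R$. The algebra
$$\cE=\End(G)\otimes\R=\mathrm{Mat}_n(\R)\times(\End(A)\otimes\R)$$
acts on this space, and $\|\psi y\|\le|\psi|\,\|y\|$ for a suitable norm $|\cdot|$ on $\cE$. We write $\psi=(\psi_t,\psi_a)$. The algebra also acts faithfully and $\C$-linearly on $\fg$, and kernels and ranks refer to that action.

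Give $\fg$ the Hermitian form that is standard on $\C^n$ and is given by $\omega_A$ on $\Lie A$. Then $\cE$ is stable under adjoints. The orthogonal projector $\Pi$ with kernel $\ker\psi$ is a real polynomial in $\psi^*\psi$ without constant term, so $\Pi\in\cE\psi$. If $\ker\psi\subset\ker\theta$, then $\theta=\theta\Pi\in\cE\psi$. Hence
\begin{equation}\label{ideal}
\ker\psi\subset\ker\theta\quad\Longrightarrow\quad\|\theta y\|\le C\|\psi y\|\ \text{ for all }y,
\end{equation}
with $C$ depending only on $\psi$ and $\theta$. Using $1-\Pi$ and $\Pi_1+\Pi_2$, we see that kernels of elements of $\cE$ are stable under orthogonal complement and intersection, and therefore under sum. For an algebraic subgroup $H$, the orthogonal projector $\Pi_H$ with kernel $\fh=\Lie H$ lies in $\End(G)\otimes\Q$, and it kills $H(\Qbar)\otimes\R$.

For $\ell\in\R^n$ put
$$\ell(y)=\prod y_i^{\ell_i}\in\Qbar^*\otimes\R,\qquad w_\ell=\sum\ell_i\log y_i,\qquad u_\ell=\re w_\ell.$$
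The function $u_\ell$ and the invariant form $dw_\ell$ are single valued.

\begin{lemma}\label{real}
\begin{enumerate}
\item[(a)] There is a nef adelic line bundle on $\Gm^n$ with height $2h(\ell(y))$ and curvature $dd^c|u_\ell|$.
\item[(b)] Let $\psi_a\in\End(A)\otimes\R$. Each point of $A$ has a Zariski neighbourhood carrying a nef adelic line bundle with height $\hh_A(\psi_ay')$ and curvature $\psi_a^*\omega_A$.
\item[(c)] Let $U$ map to $G$, and consider a product of top degree of curvatures of nef bundles on $U$. Replacing factors $dd^c|u_\ell|$ by $i\,dw_\ell\wedge d\ol w_\ell$ does not affect whether the product vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall from \cite[Chapter 2]{YZ} that the adelic divisors on a fixed quasiprojective model are complete for the boundary topology, and that limits of nef model divisors are nef.

For rational $\ell$, the functions $|\sum\ell_i\log|y_i|_v|$, with $v$ running over the places, are the Green functions of a nef model divisor supported on the boundary of $\Gm^n$. It is a rational multiple of the pullback of $[0]+[\infty]$ by a character. Replacing $\ell$ by $\ell'$ changes these functions by at most $\max|\ell_i-\ell_i'|\sum|\log|y_i|_v|$. Rational approximations to a real $\ell$ therefore give a Cauchy sequence, which proves (a).

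The same construction works with $\log(2\cosh u_\ell)$ in place of $|u_\ell|$ at the archimedean places, since $\log(2\cosh u)$ is convex, $1$-Lipschitz, at least $|u|$, and differs from $|u|$ by a function vanishing at infinity. The geometric part is unchanged, and the new curvature is a positive smooth function times $i\,dw_\ell\wedge d\ol w_\ell$. So (c) follows from (H1).

For (b), choose symmetric line bundles forming a basis of $\mathrm{NS}(A)\otimes\Q$, and trivialize them near the given point. With their canonical metrics they define adelic divisors $\ol D_j$ supported on the boundary of one quasiprojective model of this neighbourhood. For rational $\psi_a$, the pullback of our canonically metrized ample bundle is a limit of nef model bundles. It is represented by $\sum c_j(\psi_a)\ol D_j$, where the $c_j$ are quadratic forms. Each $\pm\ol D_j$ is bounded by a multiple of the boundary divisor, so we may again pass to the limit.
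\end{proof}

\noindent{\bf Invariant forms.} We use Ax's theorem \cite{Ax} in the following form (see also \cite{Kir}). Let $H$ be a complex semiabelian variety, and let $Z$ be a connected complex submanifold of a linear subspace $\mathfrak l\subset\Lie H$. If $\exp Z$ lies in no coset of a proper algebraic subgroup, then
\begin{equation}\label{ax}
\dim\mathfrak l+\dim(\exp Z)^{\mathrm{Zar}}\ge\dim H+\dim Z.
\end{equation}

Let $V\subset B\times G$ be irreducible and dominant over $B$, with generic fibre dimension $e$. For a connected algebraic subgroup $H$, let $e_H$ be the generic fibre dimension of the image of $V$ in $B\times(G/H)$. For a space $\Lambda\subset\fg^*$ of invariant $1$-forms, let $\rk\Lambda$ be its generic rank on the tangent spaces to the fibres of $V\to B$, and let $\Lambda_H$ be the subspace of forms that vanish on $\fh$. The next lemma is a relative version of a standard argument (compare \cite{Hab,HP}).

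\begin{lemma}\label{quotient}
If $\rk\Lambda<\dim\Lambda\le e$, then $\dim\Lambda_H>e_H$ for some connected algebraic subgroup $H\ne0$.
\end{lemma}

\begin{proof}
Choose $P=(b,y)\in V(\C)$ so that $V\to B$ is smooth at $P$, the space $\Lambda$ has its generic rank at $P$, and for every $H$ the fibre of $V\to B\times(G/H)$ has dimension $e-e_H$ at $P$. This excludes only countably many proper subvarieties.

Near $P$, the common level set in $V_b$ of the primitives of the forms in $\Lambda$ is a connected manifold of dimension $e-\rk\Lambda\ge1$. Write it as $y+\exp Z$ with $0\in Z$. Let $H$ be the smallest algebraic subgroup containing $\exp Z$; it is connected and nonzero. Then $Z$ lies in the subspace $\mathfrak l\subset\fh$ annihilated by $\Lambda$, which has codimension $\dim\Lambda-\dim\Lambda_H$ in $\fh$. Also $\dim(\exp Z)^{\mathrm{Zar}}\le e-e_H$. So \eqref{ax} gives
$$e-e_H\ge(\dim\Lambda-\dim\Lambda_H)+(e-\rk\Lambda),$$
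and the lemma follows.
\end{proof}

\begin{remark}
The restrictions in the definition of $X$ are needed. For $f(z)=z^2$, the diagonal of $\bP^1\times\Gm$ would contradict Theorem~\ref{main}. So would the graph of a nonconstant unit on an open subset of a flexible Latt\`es curve, since every point of that curve is PCF.
\end{remark}

\section{Rigidity of bifurcation currents}\label{rigid}

The aim of this section is to show that a current coming from a group cannot replace a non-exceptional bifurcation current in a nonzero product. We use rescaling at prerepelling parameters, a technique due to Tan \cite{Tan} and developed in \cite{BE,Duj,Gau}. On a one-dimensional base, the smooth case of Proposition~\ref{rigidity} is a form of Gauthier's theorem \cite{Gau}. Related ways of slicing identities between measures appear in \cite{GNY,DM2}.

A repelling fixed point $p(b)$ of $f_b$ with multiplier $\lambda(b)$ has a Poincar\'e function $\Psi_b:\C\to\bP^1$, locally holomorphic in $b$. It satisfies $\Psi_b(0)=p(b)$, $\Psi_b'(0)\ne0$ and $f_b(\Psi_b(z))=\Psi_b(\lambda(b)z)$.

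\begin{lemma}\label{slice}
Let $(f,a)$ be a marked family with current $T$ on a manifold $\Omega$ of dimension $r\ge1$. Let $R$ be a product of $r-1$ good currents with $T\wedge R\ne0$. After replacing $f$ by an iterate, we can find a chart $D\times Y\subset\Omega$ with coordinates $(t,s)$, where $D$ is a disc centred at $0$ and $Y$ is a ball, a repelling fixed point $p(b)$ on this chart, and integers $n\ge0$, $k\ge1$, such that
$$f_b^n(a(b))=\Psi_b(t^k)\quad\text{for }b=(t,s),\qquad R|_{\{0\}\times Y}\ne0.$$
\end{lemma}

\begin{proof}
We work on a small ball $U$ about a point $b_0\in\supp(T\wedge R)$. Choose a repelling cycle of $f_{b_0}$ that meets no critical orbit, and pass to an iterate fixing one of its points. This point continues to a repelling fixed point $p(b)$ on $U$.

The point $p(b_0)$ has a preimage other than itself, and the image of $\Psi_{b_0}$ contains the Julia set. So $\Psi_{b_0}(z)=p(b_0)$ has a nonzero solution. The solution is simple, because the backward orbit of $p(b_0)$ contains no critical point. It therefore continues to a nonvanishing holomorphic solution $z(b)$ of $\Psi_b(z)=p(b)$. For all large $j$, the points
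$$p_j(b)=\Psi_b(\lambda(b)^{-j}z(b))$$
are pairwise distinct at each $b\in U$, and $f_b^j(p_j(b))=p(b)$.

Lift $f$, $a$, $p_j$ to homogeneous coordinates as $F$, $\tilde a$, $\tilde p_j$. Then $T=dd^cg$, where $g$ is the locally uniform limit of $d^{-n}\log\|F^n(\tilde a)\|$. Put $v_{n,j}=d^{-n}\log|\det(F^n(\tilde a),\tilde p_j)|$. For fixed $j$ we have, locally uniformly,
\begin{equation}\label{dist}
v_{n,j}=g+d^{-n}\log\operatorname{dist}(f^n(a),p_j)+o(1),
\end{equation}
where the distance is the chordal one. Pass to a subsequence of $n$ along which, for each $j$, the functions $v_{n,j}$ converge in $L^1_{\rm loc}$ to a plurisubharmonic function $v_j\le g$, or converge locally uniformly to $v_j=-\infty$.

Consider the open set $W_j=\{v_j<g\}$. By Hartogs' lemma and \eqref{dist}, $f^n(a)\to p_j$ locally uniformly on $W_j$ along the subsequence. For $i\ne j$, the functions $v_{n,i}$ are then eventually pluriharmonic near each point of $W_j$, and they tend to $g$ there. Thus $v_i=g$ and $T=0$ on $W_j$. So the sets $W_j$ are pairwise disjoint and do not contain $b_0$.

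It follows that $v_j\to g$ pointwise as $j\to\infty$. Since $v_j\le g$ and $v_j(b_0)=g(b_0)$, the family $(v_j)$ is relatively compact in $L^1_{\rm loc}$, and hence $v_j\to g$ in $L^1_{\rm loc}$. Applying (C1) twice, we find first $j$ and then $n$ with $dd^cv_{n,j}\wedge R\ne0$.

The current $dd^cv_{n,j}$ is a positive multiple of a divisor contained in $Y'=\{f^{n+j}(a)=p\}$. This set is a hypersurface, since $Y'=U$ would give $T=0$ by \eqref{square}. Therefore $[Y']\wedge R\ne0$, and by (C2) the support of this measure contains a smooth point of $Y'$. Near that point, $\Psi_b^{-1}(f_b^{n+j}(a(b)))$ is holomorphic and vanishes exactly on $Y'$; here we use the inverse branch sending $p(b)$ to $0$. This function is therefore a power of a local defining function $t$ of $Y'$.
\end{proof}

Keep this notation. Let $\kappa(s)$ be a holomorphic $k$-th root of $\lambda(0,s)$, and define $\rho_N:D\times Y\to D\times Y$ by $\rho_N(t,s)=(\kappa(s)^{-N}t,s)$.

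\begin{lemma}\label{rescale}
As $N\to\infty$, the currents $d^{n+N}\rho_N^*T$ converge to a good current $T_\infty$, with locally uniform convergence of potentials. The restriction of $T_\infty$ to $D\times\{s\}$ is the pullback, by $t\mapsto\Psi_{(0,s)}(t^k)$, of the measure of maximal entropy of $f_{(0,s)}$. Its support contains $t=0$.
\end{lemma}

\begin{proof}
By \eqref{square}, $d^{n+N}\rho_N^*T$ is the pullback of $\widehat T_f$ by the map
$$(t,s)\longmapsto\Bigl(b,\ \Psi_b\bigl(\lambda(b)^N\lambda(0,s)^{-N}t^k\bigr)\Bigr),\qquad b=\rho_N(t,s).$$
Since $\lambda(b)/\lambda(0,s)=1+O(|\kappa(s)|^{-N})$, these maps converge locally uniformly to $(t,s)\mapsto((0,s),\Psi_{(0,s)}(t^k))$. The first two claims follow because $\widehat T_f$ has continuous potentials. The last holds because $p(0,s)$ is in the Julia set.
\end{proof}

Zdunik \cite{Zd} proved that if the Julia set of a rational map and its measure of maximal entropy have the same Hausdorff dimension, then the map is exceptional. We combine this with the preceding lemmas.

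\begin{prop}\label{rigidity}
Let $T_1,\dots,T_r$ be the currents of marked families $(f_i,a_i)$ on a manifold $\Omega$ of dimension $r\ge1$, and suppose that no $f_{1,b}$ is exceptional. Let $S$ be a good current which is either smooth, or locally of the form $dd^c|\re w|$ with $w$ holomorphic. If
\begin{equation}\label{identity}
S\wedge T_2\wedge\dots\wedge T_r=c\,T_1\wedge\dots\wedge T_r
\end{equation}
for a constant $c>0$, then both sides vanish.
\end{prop}

\begin{proof}
Suppose that they do not. We argue by induction on $r$.

Let $r=1$. Shrinking $\Omega$ while keeping $S\ne0$, we may assume that $S$ has a positive smooth density, or that $S=dd^c|\re w|$ with $dw$ nowhere zero. Apply Lemmas~\ref{slice} and~\ref{rescale} to $T_1$ and $R=1$. We get $d^{n+N}\rho_N^*S\to cT_\infty\ne0$ on $D$.

In the smooth case, $|\kappa|^{2N}\rho_N^*S$ tends to a positive multiple of area, so $T_\infty$ is a multiple of area. In the other case we must have $0\in\supp S$, so $\re w(0)=0$. Along a subsequence, $|\kappa|^N|\re w(\kappa^{-N}t)|$ then tends locally uniformly to $|\re(\alpha t)|$ with $\alpha\ne0$. So $T_\infty$ is a multiple of length on a diameter of $D$.

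Let $J$ be the Julia set of the map $f_{1,b}$ at $t=0$, and let $\nu$ be its measure of maximal entropy. The map $t\mapsto\Psi(t^k)$ is locally invertible at small $t\ne0$. Hence there is an open set $O$ meeting $J$ on which $\nu$ is equivalent either to area, or to length on an analytic arc equal to $J\cap O$. Some iterate maps $J\cap O$ onto $J$. So $\nu$ and $J$ both have dimension $2$, or both have dimension $1$. This contradicts Zdunik's theorem.

Now let $r\ge2$. Apply the two lemmas to $T_r$ and $R=T_1\wedge\dots\wedge T_{r-1}$. Let $\sigma\ne0$ and $\sigma'$ be the restrictions of $R$ and of $S\wedge T_2\wedge\dots\wedge T_{r-1}$ to $Y=\{t=0\}$, and let $\pr:D\times Y\to Y$ be the projection. For a continuous function $\theta$, we have $\theta(\rho_N(t,s))\to\theta(0,s)$ locally uniformly. Pull back \eqref{identity} by $\rho_N$, multiply by $d^{n+N}$, and use (C1). The result is
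$$\pr^*\sigma'\wedge T_\infty=c\,\pr^*\sigma\wedge T_\infty.$$
Fix a test function $\chi\ge0$ on $D$ with $\chi(0)>0$. By Lemma~\ref{rescale}, the function $m(s)=\int_{D\times\{s\}}\chi\,T_\infty$ is continuous and positive. By (C3) we have $m\sigma'=c\,m\sigma$, and so $\sigma'=c\sigma$. This is \eqref{identity} on $Y$, and the restriction of $S$ to $Y$ still has one of the two allowed forms. The inductive hypothesis gives $\sigma=0$, a contradiction.
\end{proof}

The last lemma of this section handles the case $c=0$.

\begin{lemma}\label{maximal}
Let $T$ be a good current on a connected manifold of dimension $r\ge1$ with $T^r\ne0$. If a closed holomorphic $1$-form $\eta$ satisfies $i\eta\wedge\ol\eta\wedge T^{r-1}=0$, then $\eta=0$.
\end{lemma}

\begin{proof}
This is clear for $r=1$. Let $r\ge2$ and suppose $\eta\ne0$. By (C2), $\eta$ is nonzero at some point of $\supp T^r$. Near that point, write $\eta=dz_1$ in local coordinates and $T=dd^cg$. By (C3), $(dd^cg)^{r-1}$ vanishes on almost every slice $z_1=\text{const}$, and by (C1) it vanishes on all of them.

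A continuous plurisubharmonic function is maximal exactly when its Monge--Amp\`ere measure vanishes \cite{BT}. So a plurisubharmonic function that is at most $g$ on the boundary of a small ball is at most $g$ on each slice of the ball. Hence $g$ is maximal, and $T^r=0$ near the chosen point. This is a contradiction.
\end{proof}

\section{Proofs of the main results}\label{proofs}

Let $B$, $T_1,\dots,T_r$, $\mu$ and $h_B$ be as in Lemma~\ref{base}, and let $G=\Gm^n\times A$. The main step is a Bogomolov theorem for a single real endomorphism.

\begin{prop}\label{bog}
Let $V\subset B\times G$ be irreducible and dominant over $B$, with generic fibre dimension $e$. Let $\psi\in\cE$ have rank greater than $e$. Suppose that $V$ contains a generic sequence $P_k=(b_k,y_k)$ with
$$h_B(b_k)\to0\qquad\text{and}\qquad\|\psi y_k\|\to0.$$
Then $V\subset B\times H$ for a proper algebraic subgroup $H$ of $G$.
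\end{prop}

\begin{proof}
We use induction on $\dim G$. We may shrink $V$ and discard finitely many $P_k$. So we assume that $\pi:V\to B$ is smooth and that the bundle of Lemma~\ref{real}(b) is defined on $V$.

Let $\Lambda\subset\fg^*$ be the annihilator of $\ker\psi$, so that $\dim\Lambda>e$. We have $\Lambda=\Lambda_t\oplus\Lambda_a$. Here $\Lambda_t$ is spanned by the forms $dw_\ell$, with $\ell$ a row of $\psi_t$, and $\Lambda_a$ has a basis $(\eta_j)$ for which
$$\omega:=\psi_a^*\omega_A=\sum_j i\,\eta_j\wedge\ol\eta_j.$$
By Lemma~\ref{real}, the currents $\pi^*T_i$, $dd^c|u_\ell|$ and $\omega$ are curvatures of nef bundles whose heights tend to $0$ along $(P_k)$. Thus Lemma~\ref{proportional} applies to their products.

\medskip
\emph{Step 1: passing to a quotient.} Suppose that some subspace $\Lambda'\subset\Lambda$ satisfies $\rk\Lambda'<\dim\Lambda'\le e$. Lemma~\ref{quotient} gives a connected subgroup $H\ne0$ with $\dim\Lambda_H>e_H$. Let $\Pi\in\cE$ be the orthogonal projector with kernel $\ker\psi+\fh$. Its rank is $\dim\Lambda_H$, and $\|\Pi y_k\|\to0$ by \eqref{ideal}.

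Let $\varphi:G\to G/H$ be the quotient map, let $\iota\in\Hom(G/H,G)\otimes\Q$ be a section, and put $\psi'=\varphi\Pi\iota$. Then $\psi'\varphi=\varphi\Pi$, and $\varphi$ is injective on the image of $\Pi$ in $\fg$. So $\psi'$ has rank $\dim\Lambda_H>e_H$, and $\|\psi'\varphi(y_k)\|\to0$. The inductive hypothesis applies to the closure of the image of $V$ in $B\times(G/H)$, and we finish by taking the preimage of the resulting subgroup.

From now on we may therefore assume that
\begin{equation}\label{general}
\rk\Lambda'=\dim\Lambda'\quad\text{for every subspace $\Lambda'\subset\Lambda$ with $\dim\Lambda'\le e$.}
\end{equation}
We shall prove the proposition for $e=0$, and show that \eqref{general} is impossible for $e\ge1$.

\medskip
\emph{Step 2: the case $e=0$.} We claim that every form in $\Lambda$ vanishes on $V$. This is trivial if $r=0$. Otherwise $\pi$ is \'etale, and we view the marked families on $V$, where $T_1\wedge\dots\wedge T_r\ne0$ by (C2). Let $S$ be $\omega$, or $dd^c|u_\ell|$ for a row $\ell$ of $\psi_t$. Lemma~\ref{proportional} gives constants $c_i\ge0$ with
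$$S\wedge\bigwedge_{j\ne i}T_j=c_i\,T_1\wedge\dots\wedge T_r\qquad(1\le i\le r).$$
By Proposition~\ref{rigidity}, every $c_i$ is zero. Put $T=\sum T_i$. Then $T^r\ne0$, and $S\wedge T^{r-1}=0$ by \eqref{square}. By positivity and Lemma~\ref{real}(c), we get $i\eta\wedge\ol\eta\wedge T^{r-1}=0$ for $\eta=\eta_j$ and for $\eta=dw_\ell$. The claim now follows from Lemma~\ref{maximal}.

Let $W$ be the closure of the image of $V$ in $G$, and let $H$ be the connected algebraic subgroup generated by $W-W$. For large $m$ the alternating sum map $W^{2m}\to H$ is dominant, so the forms in $\Lambda$ vanish on $\fh$. Thus $\psi=\psi\Pi_H$, and $\psi y_k$ does not depend on $k$. Its norm tends to $0$, so $\psi y_1=0$.

The conditions $\theta=\theta\Pi_H$ and $\theta y_1=0$ on $\theta\in\cE$ are linear and defined over $\Q$. They have the nonzero solution $\psi$, so they have a nonzero solution in $\End(G)\otimes\Q$. A multiple of that solution is a nonzero endomorphism of $G$ that kills $H$ and $y_1$. Its kernel contains $W$, as required.

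\medskip
\emph{Step 3: the case $e\ge1$ and $\Lambda_t\ne0$.} Put $q=\max(0,e-\dim\Lambda_a)$. Then $\dim\Lambda_t\ge q+1$, so $\psi_t$ has linearly independent rows $\ell_0,\dots,\ell_q$. Write $w_j=w_{\ell_j}$ and $S_j=dd^c|\re w_j|$, and consider
$$\sigma=\pi^*\mu\wedge S_1\wedge\dots\wedge S_q\wedge\omega^{e-q}.$$
By \eqref{general}, the forms $dw_1,\dots,dw_q,\eta_1,\dots,\eta_{e-q}$ are a basis of the relative cotangent space on a dense Zariski open set $V^\circ\subset V(\C)$. Hence $\sigma\ne0$, by (C2), (C3) and Lemma~\ref{real}(c).

Choose a point of $V^\circ\cap\supp\sigma$. We work on a small polydisc about it, with coordinates $(b,w_1,\dots,w_q,z_1,\dots,z_{e-q})$, where $dz_j=\eta_j$. By (C3), $\sigma$ is there a positive continuous function times the product of $\mu$ with Lebesgue measure on $(i\R)^q\times\C^{e-q}$.

The average of $|\re w_0|$ over the Galois orbit of $P_k$ is at most $2[K:\Q]\,h(\ell_0(y_k))$, which tends to $0$. By Lemma~\ref{proportional},
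\begin{equation}\label{imag}
\re w_0=0\quad\text{on }\supp\sigma.
\end{equation}

Suppose first that $q<e$. A holomorphic function of $z$ with zero real part is constant, so each $\partial w_0/\partial z_j$ vanishes on $\supp\sigma$. By (C2) it vanishes on the whole polydisc. Then the $q+1\le e$ forms $dw_0,\dots,dw_q$ are dependent along the fibres, contrary to \eqref{general}.

Suppose next that $q=e$. For $1\le j\le e$ put $D_j=\partial w_0/\partial w_j$. By \eqref{imag}, $D_j$ is real on $\supp\sigma$. Let $\sigma_j$ be obtained from $\sigma$ by replacing $S_j$ with $S_0$. If a holomorphic function $F$ of one variable $w$ is imaginary on the imaginary axis, then the restriction of the measure $dd^c|\re F|$ to that axis is $|F'|\,dd^c|\re w|$. Applying this in the variable $w_j$ and using (C3), we see that the restriction of $\sigma_j$ to $\supp\sigma$ is $|D_j|\sigma$.

On the other hand, $\sigma_j=c_j\sigma$ for a constant $c_j$, by Lemma~\ref{proportional}. So $D_j^2=c_j^2$ on $\supp\sigma$, and (C2) shows that $D_j$ is constant. Then $dw_0-\sum D_j\,dw_j$ is a nonzero element of $\Lambda$ that vanishes along the fibres. This again contradicts \eqref{general}.

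\medskip
\emph{Step 4: the case $e\ge1$ and $\Lambda_t=0$.} Here we use the difference map of Ullmo and Zhang \cite{Ull,Zh}. Put $m=e+1$. For each $k_0$ the set $\{P_k\mid k\ge k_0\}^m$ is Zariski dense in $V^m$. So $V^m$ contains a generic sequence of tuples of the $P_k$ in which all indices tend to infinity. Let $\alpha_j:V^m\to A$ be the projection through the $j$-th factor, and put
$$\omega_1=\sum_{j\le m}\alpha_j^*\omega,\qquad\omega_2=\sum_{j<m}(\alpha_j-\alpha_m)^*\omega.$$
On a dense open subset of $V^m$, these are curvatures of nef bundles whose heights tend to $0$ along the new sequence; for $\omega_2$, apply Lemma~\ref{real}(b) at $0\in A$. For $i=1,2$, let $\sigma_i$ be the product of $\omega_i^{me}$ with the pullback of $\mu^{\otimes m}$ from $B^m$.

By \eqref{general}, $\Lambda$ has rank $e$ along the fibres on a dense Zariski open set $V^\circ\subset V(\C)$. For $P\in V^\circ$, let $F_P\subset\fg/\ker\psi$ be the image of the tangent space to the fibre; it has dimension $e$. The form $\omega_1$ is positive definite on the fibres of $(V^\circ)^m\to B^m$. By (C3), $\sigma_1\ne0$, and $\sigma_2=\Delta\sigma_1$ on $(V^\circ)^m$, where $\Delta$ is the ratio of the two fibrewise volume forms. This function is continuous, and it vanishes at $(Q_1,\dots,Q_m)$ exactly when
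\begin{equation}\label{common}
F_{Q_1}\cap\dots\cap F_{Q_m}\ne0.
\end{equation}

By Lemma~\ref{proportional} and (C2), $\sigma_2=c\sigma_1$ on $V^m$ for a constant $c$. Hence $\Delta=c$ on $(V^\circ)^m\cap\supp\sigma_1$. This set contains $(P,\dots,P)$ for every $P\in V^\circ$ above $\supp\mu$, and \eqref{common} holds at such a point. So $c=0$. Condition \eqref{common} therefore defines an analytic subset of $(V^\circ)^m$ of positive $\sigma_1$-measure, and by (C2) it holds everywhere.

The intersection of all the $F_P$ equals the intersection of $e+1$ of them, so it contains a vector $v\ne0$. Since $\dim\Lambda>e$, some $e$-dimensional subspace $\Lambda'\subset\Lambda$ annihilates $v$. Then $\rk\Lambda'<e$, contrary to \eqref{general}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ZP}]
Suppose that the set in question is dense for every $\epsilon>0$. Since $\Qbar$ is countable, $V$ then has a generic sequence $(x_k,y_k)$ with $\hh(x_k)\to0$ and $y_k\in H_k$, where $H_k$ is an algebraic subgroup of codimension greater than $e$.

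Apply Lemma~\ref{base} to the closure $B_0$ of the image of $V$ in $X$. Replace $V$ by a component of $V\times_{B_0}B$ that dominates it. This preserves the hypotheses. All but finitely many terms of the sequence lift, and they give a generic sequence $P_k=(b_k,y_k)$ with $h_B(b_k)\to0$.

The orthogonal projectors in $\cE$ form a compact set on which the rank is locally constant. So we may assume that $\Pi_{H_k}$ converges to some $\psi\in\cE$ of rank greater than $e$. Since $\Pi_{H_k}y_k=0$, we have
\begin{equation}\label{limit}
\psi y_k=(\psi-\Pi_{H_k})y_k.
\end{equation}
If $\|y_k\|$ is bounded, then $\|\psi y_k\|\to0$, and Proposition~\ref{bog} contradicts the hypothesis on $V$. This proves (a).

For (b), it remains to show that $\|y_k\|$ is bounded. We may assume $\dim V\ge1$. Define $\Lambda$ as in the proof of Proposition~\ref{bog}. Then \eqref{general} holds, since otherwise Lemma~\ref{quotient} would give a subgroup $H$ with $e_H<\dim\Lambda'_H\le\min(e,\dim G/H)$. In particular $\rk\Lambda=e$.

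Let $\ol L$ be the sum, on a dense open subset of $V$, of the bundles attached to the marked families, to the rows of $\psi_t$, and to $\psi_a$. By (C2), (C3) and Lemma~\ref{real}(c), we have $c_1(\ol L)^{r+e}\ne0$. Let $h_G(y)=2\sum h(y_i)+\hh_A(y')$. Applying \eqref{limit} to the two factors of $G$ separately gives $h_{\ol L}(P_k)\le o(1)(1+h_G(y_k))$. But (H2) gives $h_{\ol L}(P_k)\ge\delta h_G(y_k)-C$ for large $k$. So $h_G(y_k)$ is bounded, and so is $\|y_k\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) A basis of $\Hom(G,\Gm)$ and the maximal abelian quotient $A$ of $G$ define a homomorphism $G\to G_0=\Gm^n\times A$. Its image is a connected subgroup that maps onto both factors, so it is surjective. If $H\subset G$ is a proper algebraic subgroup, then $G/H$ maps onto $\Gm$ or onto a nonzero abelian variety. The resulting homomorphism on $G$ factors through $G_0$. Hence $G^{[1]}$ maps into $G_0^{[1]}$.

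The closure of the image of $V$ in $X\times G_0$ lies in no $X\times H$ with $H$ proper. It has $e=0$, so it satisfies the condition of Theorem~\ref{ZP}(b). That theorem gives (a).

(b) By Noetherian induction, it suffices to treat an irreducible $V$ outside a proper closed subset. Let $H$ be the smallest algebraic subgroup with $V\subset X\times H$. Let $H^0$ be its identity component and $N=[H:H^0]$. By the minimality of $H$, part (a) applies to the closure of the image of $V$ in $X\times H^0$ under $(x,y)\mapsto(x,Ny)$. So there is an $\epsilon>0$ such that $\langle y\rangle\supset H^0$ for all $(x,y)\in V$ with $\hh(x)\le\epsilon$, outside a proper closed subset. For such a point, the irreducible image of $V$ in $G$ lies in $y+H^0\subset\langle y\rangle$. Hence $\langle y\rangle=H$.
\end{proof}

For the corollary we need Luo's theorem \cite{Luo} on the Mandelbrot set $\cM$: a conformal map on a disc $O$ meeting $\partial\cM$, which sends $O\cap\partial\cM$ into $\partial\cM$, is the identity.

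\begin{proof}[Proof of Corollary~\ref{quad}]
Suppose that there are infinitely many such tuples. Then they contain a generic sequence in a smooth irreducible subvariety $W\subset G_1^n$ of dimension $r\ge1$. Put $c_i=\xi(y_i)$. After shrinking $W$ and renumbering, the $c_i$ are regular functions and $(c_1,\dots,c_r)$ is \'etale. Let $T_i$ be the current of the marked family $(z^2+c_i,0)$. It is the pullback by $c_i$ of a measure with support $\partial\cM$. So $\sigma=T_1\wedge\dots\wedge T_r$ is nonzero, and its support is the set where $c_1,\dots,c_r\in\partial\cM$.

We claim that $c_j$ is constant for $j>r$. If not, we may assume that $\partial c_j/\partial c_1$ is not identically zero. Then $T_j\wedge T_2\wedge\dots\wedge T_r$ is nonzero, and it is a multiple of $\sigma$ by Lemma~\ref{proportional}. Hence $c_j\in\partial\cM$ on $\supp\sigma$. Choose a point of $\supp\sigma$ at which $\partial c_j/\partial c_1\ne0$. Near it, fix $c_2,\dots,c_r\in\partial\cM$ and apply Luo's theorem to the map $c_1\mapsto c_j$. We find that $c_j=c_1$ on $\supp\sigma$ near this point, and so on all of $W$ by (C2). This is impossible because the parameters in each tuple are distinct.

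Thus $W$ is dense in $G_1^r\times\{(y_{r+1},\dots,y_n)\}$ for fixed $y_{r+1},\dots,y_n$. These form a proper subtuple, so they are independent. Hence $W$ lies in no proper algebraic subgroup of $G_1^n$. The map $W\to M_2^n$ given by the classes of the $z^2+c_i$ has finite fibres, and its graph contradicts Theorem~\ref{main}(a).
\end{proof}

The proofs of Theorems~\ref{main}(a) and~\ref{ZP} use $X$ only through Lemma~\ref{base}. They therefore apply to any non-exceptional marked families with nonzero bifurcation measure. We expect that the height bound in Theorem~\ref{ZP}(a) can always be dropped, but we have proved this only under the condition in part (b). For abelian $G$, one might try to combine Proposition~\ref{rigidity} with the analysis of several height scales in \cite{OAI}.

\end{document}
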